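\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\thi}{\overline{\theta}}
\newcommand{\tlo}{\underline{\theta}}
\numberwithin{equation}{section}

\title{Robust Experimentation by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the continuous time bandit of \cite{pourbabaee}, in which a decision maker (DM) with multiplier preferences distrusts the law of the noise in one arm. We give a short proof of its main results: the optimality of a cut-off rule, the closed form and convexity of the value function, and the verification theorem. The DM's worst-case payoff depends on her strategy only through two numbers, her discounted use of the safe arm in each state. Jensen's inequality bounds one number by a power of the other, and stopping rules attain the bound. What remains is to maximize a function of one variable. The game is thus solved without a filtering equation, dynamic programming or smooth pasting. The verification theorem then follows from a maximum principle, with no Lipschitz hypothesis.
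\end{abstract}

\noindent{\it JEL classification:} C44; C61; C73; D81

\noindent{\it Keywords:} Model uncertainty; Two-armed bandit; Multiplier preferences; Likelihood ratio; Cut-off rule

\section{Introduction}

A lender who tries out a new credit product learns its quality only by issuing loans. She may also doubt her statistical model of the shocks to repayment. If so, she wants a rule for abandoning the product that performs well even when the shocks are less favorable than her model says.

\cite{pourbabaee} formulates this problem as a bandit with a safe arm and an ambiguous arm, whose mean return is either high or low. Nature distorts the drift of the noise in the ambiguous arm and pays an entropy penalty for doing so. That paper proves two theorems. Its theorem 10 identifies any Lipschitz viscosity solution of a Hamilton--Jacobi--Bellman--Isaacs (HJBI) equation with the value of the game, and gives nature's worst-case drift. Its theorem 12 says that the DM follows a cut-off rule and that the value is convex. Smooth pasting then yields explicit formulas. Our purpose is to prove all of these statements by a more elementary route.

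\subsection{Summary of results}

Let $s_0$ and $s_1$ be the expected discounted shares of resources given to the safe arm in the bad and the good state. Once a square is completed, the DM's worst-case payoff is affine in $(s_0,s_1)$. She would like $s_0$ large and $s_1$ small, but her ability to tell the states apart is limited. The limit is exactly
\begin{equation}\label{eq:intro}
s_1\ \geq\ s_0^{\lambda/(\lambda-1)},
\end{equation}
where $\lambda>1$ depends on the discount rate and the signal-to-noise ratio. We prove \eqref{eq:intro} for all strategies at once, by applying It\^o's formula to one power of the likelihood ratio and then using Jensen's inequality. Equality holds only for the rules that quit the ambiguous arm when the likelihood ratio first falls to a fixed level.

Maximizing over that level gives theorem \ref{thm:main}: the value, the threshold, convexity, and uniqueness of the optimal strategy. Nothing has to be guessed and then verified. With the value in hand, theorem \ref{thm:hjbi} shows that it is the only continuous viscosity solution of the HJBI equation. That proof involves no probability.

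\subsection{Related literature and organization of the paper}

The model and the results being reproved are due to \cite{pourbabaee}. The preferences, and the formula for discounted entropy, come from \cite{hs} and \cite{hstw}. The original proof filters the unknown return, smooths the candidate value with a lemma of \cite{zyl}, and integrates one-sided derivatives of its expectation. It then studies the two action regions separately and solves a free-boundary problem.

Without ambiguity the solution is classical; see \cite{bf} and \cite{bh}. One could therefore complete the square and quote that solution, but this would only move the work elsewhere. For instance, the treatment of \cite{cs13}, which also covers L\'evy payoffs, computes the generator of the belief, passes to a combined stopping and control problem because the value is not $C^2$, and solves the associated Bellman equation. We use no result from bandit theory or optimal stopping.

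Several of our ingredients are borrowed. Summarizing a policy by one number for each state is the device of \cite{guo}, who describes the attainable pairs of a Poisson bandit in order to study delegation. It is in the spirit of the achievable region method of \cite{bn}. \cite{cs09} compute the payoff of every cut-off rule, which amounts to part (i) of our lemma \ref{lem:frontier}, and they obtain convexity from linearity in the prior, as we do. Replacing a free-boundary problem by a positive martingale and a one-variable maximization is the idea of \cite{bl} in optimal stopping. Our maximum principle is a standard barrier argument; see \cite{cil}. The step for which we know no earlier source is the direct proof of \eqref{eq:intro} by Jensen's inequality. It covers fractional allocations and repeated switching, so the problem need not first be reduced to one of stopping.

Section \ref{sec:example} previews the argument in an example. Section \ref{sec:model} sets up the model, and section \ref{sec:frontier} states the key inequality. Section \ref{sec:value} contains the two theorems and section \ref{sec:conclusion} concludes. All proofs are in appendix \ref{sec:proofs}.

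\section{A quadratic example}\label{sec:example}

This section is only an illustration. Let the safe return be $1/2$, and let the other arm have mean $2$ with probability $p$ and mean $0$ otherwise. In the notation below, take $\sigma=2$, $\delta=1$ and $\alpha=4$. Nature's best reply then costs the DM $1/2$ per unit allocated to the ambiguous arm, and her payoff is
\[
2p-\tfrac12+(1-p)s_0-ps_1 .
\]
Let $L$ be the likelihood ratio of the good state to the bad one, and let $\nu$ be the discounted use of the safe arm in the bad state, viewed as a measure on dates and histories. Then $s_0=\int\d\nu$ and $s_1=\int L\,\d\nu$. For these parameters It\^o's formula gives $\int L^{-1}\d\nu\leq1$, so $s_0^2\leq s_1$ by Cauchy--Schwarz. The DM therefore maximizes $(1-p)s_0-ps_0^2$ over $[0,1]$. She chooses $s_0=1$, that is, she never experiments, exactly when $p\leq1/3$.

\section{Experimentation model}\label{sec:model}

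Fix $\delta,\sigma,\alpha>0$ and $\tlo\leq r\leq\thi$, with $\Delta:=\thi-\tlo>0$. The unknown return $\theta$ equals $\thi$ (the good state, indexed by $1$) with probability $p$, and $\tlo$ (the bad state, indexed by $0$) otherwise. When the DM gives the share $\mu_t\in[0,1]$ to the ambiguous arm, the two arms pay
\begin{equation}
\d y_{1,t}=(1-\mu_t)r\,\d t,\qquad \d y_{2,t}=\mu_t\theta\,\d t+\sigma\sqrt{\mu_t}\,\d B_t .
\end{equation}
We write $m(p)=p\thi+(1-p)\tlo$ and
\begin{equation}
\rho=\frac{\Delta}{\sigma},\qquad \kappa=\frac{\sigma^2\delta}{2\alpha},\qquad \eta=\frac{r+\kappa-\tlo}{\Delta}>0,\qquad \lambda=\frac{1+\sqrt{1+8\delta/\rho^2}}{2}.
\end{equation}
Thus $\lambda>1$ and $\frac12\lambda(\lambda-1)\rho^2=\delta$.

\subsection{Ambiguity}

Under the benchmark $\BP$, the noise $B$ is a Brownian motion independent of $\theta$. Nature chooses a bounded process $h$ and replaces $\BP$ by $\BP^h$, whose density up to date $t$ is $D_t=\exp\{\int_0^th\,\d B-\frac12\int_0^th^2\,\d u\}$. Under $\BP^h$ the process $B^h_t=B_t-\int_0^th\,\d u$ is a Brownian motion. With the relative entropy $H_t=\BE^h[\log D_t]$, the payoff is
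\begin{equation}\label{eq:V}
V(p;\mu,h)=\lim_{T\to\infty}\BE^h\left[\delta\int_0^Te^{-\delta t}\left(\d y_{1,t}+\d y_{2,t}+\alpha H_t\,\d t\right)\right].
\end{equation}

\subsection{Weak formulation}

As in \cite{pourbabaee}, the DM observes past returns and nature's past moves, and the controls reveal nothing about $\theta$ beyond what the returns reveal.\footnote{The last condition is implicit in the filtering equation of that paper.} She can therefore subtract the known part of the drift:
\[
\d y_{2,t}=\left(\mu_t\tlo+\sigma\sqrt{\mu_t}\,h_t\right)\d t+\sigma\sqrt{\mu_t}\,\d W_t,\qquad \d W_t=\d B^h_t+\frac{\theta-\tlo}{\sigma}\sqrt{\mu_t}\,\d t .
\]
The signal $W$ has no drift in the bad state and has drift $\rho\sqrt{\mu}$ in the good state. We build the model from it.

\begin{definition}[Play]
A \emph{play} consists of a stochastic basis $(\Omega,\mc G,\{\mc G_t\},\BP_0)$ with a $\{\mc G_t\}$-Brownian motion $W$, a progressive process $\mu$ with values in $[0,1]$, and a bounded progressive process $h$.
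\end{definition}

Here $\mc G_t$ is the public history, which may include randomization, and $\BP_0$ is its law in the bad state under nature's model. Its law $\BP_1$ in the good state has, on $\mc G_t$, the density
\begin{equation}
L_t=\exp\left\{\rho\int_0^t\sqrt{\mu_u}\,\d W_u-\frac{\rho^2}{2}\int_0^t\mu_u\,\d u\right\}
\end{equation}
with respect to $\BP_0$. Under $\BP^h$, the state $i$ is drawn from the prior and the history is drawn from $\BP_i$. The benchmark $\BP$ has density $1/D_t$ with respect to $\BP^h$.

These definitions rest on Girsanov's theorem \citep[section 3.5]{ks}: for bounded progressive $b$, the process $\exp\{\int b\,\d W-\frac12\int b^2\,\d u\}$ is a martingale, and with it as density $W-\int b\,\d u$ is a Brownian motion on each finite horizon. Hence $B^h$ and $B$ have the laws described above. We use $\BP_1$, $\BP^h$ and $\BP$ on finite horizons only, and ``a.e.'' refers to $\d t\otimes\d\BP_0$.

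By Bayes' rule the DM's belief is
\begin{equation}\label{eq:bayes}
p_t=\frac{pL_t}{pL_t+1-p}.
\end{equation}
The \emph{value} is $v(p)=\sup_\mu\inf_hV(p;\mu,h)$, where the controls range over all plays on a given basis. An allocation is \emph{optimal} if it attains the supremum.

\begin{remark}
\cite{pourbabaee} works with the equation $\d p_t=\rho\sqrt{\mu_t}\,p_t(1-p_t)\,\d\bar B_t$, where $\bar B$ is a Brownian motion under $\BP^h$. Every such system with $0<p<1$ is a play. Indeed, give $\BP_0$ the density $(1-p_t)/(1-p)$ with respect to $\BP^h$. Then $W=\bar B+\rho\int\sqrt{\mu_u}\,p_u\,\d u$ is a $\BP_0$-Brownian motion by Girsanov's theorem, and It\^o's formula for $\log(p_t/(1-p_t))$ gives \eqref{eq:bayes}. So no strategies are lost in our formulation. The proofs do not use this remark.
\end{remark}

\subsection{The payoff in terms of two numbers}

Define the discounted use of the safe arm in each state, and a candidate reply for nature:
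\begin{equation}
s_i=\int_0^\infty\delta e^{-\delta t}\,\BE_i[1-\mu_t]\,\d t\in[0,1],\qquad h^*(\mu)=-\frac{\sigma\delta}{\alpha}\sqrt{\mu}.
\end{equation}

\begin{lemma}\label{lem:payoff}
In every play,
\begin{equation}\label{eq:split}
V(p;\mu,h)=U(\mu)+\frac{\alpha}{2}\int_0^\infty e^{-\delta t}\,\BE^h\left[\left(h_t-h^*(\mu_t)\right)^2\right]\d t,
\end{equation}
where $U(\mu)=m(p)-\kappa+\Delta\left[(1-p)\eta\,s_0-p(1-\eta)\,s_1\right]$.
\end{lemma}

The term $U(\mu)$ does not involve $h$, so it is the worst-case payoff of $\mu$. To maximize it we need to know which pairs $(s_0,s_1)$ are possible.

\section{The frontier of experimentation}\label{sec:frontier}

For $\ell\in[0,1]$ define
\begin{equation}
\tau_\ell=\inf\left\{t\geq0:\ e^{\rho W_t-\rho^2t/2}\leq\ell\right\},\qquad \mu^\ell_t=1_{\{t<\tau_\ell\}}.
\end{equation}
The allocation $\mu^\ell$ uses the ambiguous arm fully until the likelihood ratio falls to $\ell$, and the safe arm from then on. In particular $\mu^1\equiv0$ and $\mu^0\equiv1$.

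\begin{lemma}\label{lem:frontier}
Let $\ell\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item The allocation $\mu^\ell$ has $s_0=\ell^{\lambda-1}$ and $s_1=\ell^\lambda$.
\item Any allocation $\mu$ with $s_0=\ell^{\lambda-1}$ has $s_1\geq\ell^\lambda$, with equality only if $\mu=\mu^\ell$ a.e.
\end{enumerate}
\end{lemma}

Every allocation is thus matched in the bad state by some $\mu^\ell$, which uses the safe arm no more in the good state. The prior and the ambiguity parameter play no part in this comparison.

\section{The value function and comparative statics}\label{sec:value}

By lemmas \ref{lem:payoff} and \ref{lem:frontier}, the worst-case payoff of $\mu^\ell$ is
\begin{equation}\label{eq:f}
f_p(\ell)=m(p)-\kappa+\Delta\left[(1-p)\eta\,\ell^{\lambda-1}-p(1-\eta)\,\ell^\lambda\right].
\end{equation}
Note that $f_p(1)=r$. Put $G(p)=p^{1-\lambda}(1-p)^\lambda$ and
\begin{equation}
\bar p=\frac{(\lambda-1)\eta}{\lambda-\eta}\quad\text{if }\eta<1,\qquad\qquad \bar p=1\quad\text{if }\eta\geq1 .
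\end{equation}

\begin{theorem}\label{thm:main}
Let $p\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item The value is
\begin{equation}\label{eq:v}
v(p)=\max_{\ell\in[0,1]}f_p(\ell)=
\begin{cases}
r, & p\leq\bar p,\\[4pt]
m(p)-\kappa+\left(r+\kappa-m(\bar p)\right)\dfrac{G(p)}{G(\bar p)}, & p>\bar p .
\end{cases}
\end{equation}
\item There is an allocation $\mu^*$ that follows the cut-off rule $\mu^*_t=1_{\{p_t>\bar p\}}$, and in every play
\begin{equation}\label{eq:saddle}
V\left(p;\mu,h^*(\mu)\right)\ \leq\ v(p)\ \leq\ V(p;\mu^*,h).
\end{equation}
Nature's best reply to any $\mu$ is $h^*(\mu)$, uniquely a.e. Unless $\eta=p=1$, every optimal allocation equals $\mu^*$ a.e.
\item The function $v$ is convex, non-decreasing and Lipschitz on $[0,1]$, and continuously differentiable on $(0,1)$.
\end{enumerate}
\end{theorem}

Since \eqref{eq:saddle} holds play by play, the value does not depend on how strategies in the differential game are formalized. Either player may react to the other's past moves in any way. It matters only that the DM can use the cut-off rule and that nature can answer the current allocation with $h^*$.

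\medskip\noindent\textbf{Comparative statics.} For $\eta<1$ we have $0<\bar p<\eta$ and $\partial\bar p/\partial\eta=\lambda(\lambda-1)/(\lambda-\eta)^2>0$. The parameter $\alpha$ enters $\bar p$ only through $\eta$, which decreases in $\alpha$. Hence the threshold rises strictly with the ambiguity aversion $1/\alpha$ until it reaches one.

\medskip
We turn to the HJBI equation. With $\Phi(p)=\rho^2p^2(1-p)^2$, it reads $w(p)=F(p,w''(p))$, where
\begin{equation}\label{eq:F}
F(p,\xi)=\sup_{\mu\in[0,1]}\inf_{h\in\BR}\left\{(1-\mu)r+\mu m(p)+\sigma\sqrt\mu\,h+\frac{\alpha}{2\delta}h^2+\frac{\mu}{2\delta}\Phi(p)\xi\right\}.
\end{equation}

\begin{definition}
For $w\in C([0,1])$ and $p\in(0,1)$, let $D_+w(p)$ be the set of $(\xi_1,\xi_2)\in\BR^2$ such that
\[
w(x)\leq w(p)+\xi_1(x-p)+\tfrac12\xi_2(x-p)^2+o\left((x-p)^2\right)\quad\text{as }x\to p,
\]
and define $D_-w(p)$ by the reverse inequality. We call $w$ a \emph{viscosity solution} if, at every $p\in(0,1)$, we have $w(p)\leq F(p,\xi_2)$ on $D_+w(p)$ and $w(p)\geq F(p,\xi_2)$ on $D_-w(p)$.\footnote{This is the usual convention of \cite{cil}. Definition 9 of \cite{pourbabaee} prints the two inequalities the other way round, which we take to be a misprint. No continuous function satisfies the printed version: $D_+w(p)$ is non-empty at some interior $p$, it is stable under increasing $\xi_2$, and $F(p,\xi_2)\to\infty$ as $\xi_2\to\infty$.}
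\end{definition}

\begin{theorem}\label{thm:hjbi}
The value $v$ is the unique viscosity solution of the HJBI equation in $C([0,1])$. At $\xi=v''(p)$, with either one-sided derivative at $\bar p$, the supremum in \eqref{eq:F} is attained by $\mu=1_{\{p>\bar p\}}$ and the infimum by $h^*(\mu)$.
\end{theorem}

No Lipschitz or boundary condition is imposed on the solution. Theorems \ref{thm:main} and \ref{thm:hjbi} together contain theorems 10 and 12 of \cite{pourbabaee}, as well as the formulas given there for the value and the threshold.

\section{Concluding remarks}\label{sec:conclusion}

The problem separates into two parts. What the DM can learn is described by the curve $\ell\mapsto(\ell^{\lambda-1},\ell^\lambda)$, which is unaffected by ambiguity. What she wants is described by a linear objective, in which ambiguity acts as an increase of the safe return from $r$ to $r+\kappa$. Smooth pasting is a consequence of optimizing along the curve. The separation relies on the assumption, kept from the original model, that nature's past moves are observed. We have not treated the extension in section 6 of \cite{pourbabaee}, where an expert keeps supplying information while the safe arm is in use.

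\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of lemma \ref{lem:payoff}}

Integrals of bounded processes against $B^h$ have mean zero under $\BP^h$. Since $\log D_t=\int_0^th\,\d B^h+\frac12\int_0^th^2\,\d u$, we get $H_t=\frac12\int_0^t\BE^h[h_u^2]\,\d u$. By Tonelli's theorem, $\int_0^\infty\delta e^{-\delta t}H_t\,\d t=\frac12\int_0^\infty e^{-\delta t}\,\BE^h[h_t^2]\,\d t$. Substituting $\d B=\d B^h+h\,\d t$ in \eqref{eq:V} therefore gives
\[
V(p;\mu,h)=\int_0^\infty\delta e^{-\delta t}\,\BE^h\left[(1-\mu_t)r+\mu_t\theta+\sigma\sqrt{\mu_t}\,h_t+\frac{\alpha}{2\delta}h_t^2\right]\d t .
\]
The expression in brackets equals
\[
\theta-\kappa+(1-\mu_t)(r+\kappa-\theta)+\frac{\alpha}{2\delta}\left(h_t-h^*(\mu_t)\right)^2 .
\]
The factor $r+\kappa-\theta$ is $\Delta\eta$ in the bad state and $-\Delta(1-\eta)$ in the good state. Conditioning on the state yields \eqref{eq:split}.\qed

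\subsection{Proof of lemma \ref{lem:frontier}}

We have $s_0=0$ exactly when $\mu=1$ a.e., and then $s_1=0$. This settles $\ell=0$, so let $\ell>0$. On $\BR_+\times\Omega$ define the measure $\d\nu=\delta e^{-\delta t}(1-\mu_t)\,\d t\,\d\BP_0$. Then
\[
s_0=\int\d\nu,\qquad s_1=\int L\,\d\nu .
\]
Because $\d L=\rho\sqrt\mu\,L\,\d W$ and $\frac12\lambda(\lambda-1)\rho^2=\delta$, It\^o's formula shows that $L^{1-\lambda}$ has drift $\delta\mu L^{1-\lambda}$ under $\BP_0$. Hence
\[
M_t=e^{-\delta t}L_t^{1-\lambda}+\int_0^t\delta e^{-\delta u}(1-\mu_u)L_u^{1-\lambda}\,\d u
\]
is a non-negative local martingale with $M_0=1$, and so $\BE_0[M_t]\leq1$. Dropping the first term and letting $t\to\infty$ gives
\begin{equation}\label{eq:budget}
\int L^{1-\lambda}\,\d\nu\leq1 .
\end{equation}

(i) Under $\mu^\ell$ we have $L\geq\ell$. So $M$ is a bounded martingale whose first term tends to zero, and \eqref{eq:budget} is an equality. Moreover $L=\ell$ whenever the safe arm is used. Thus $\ell^{1-\lambda}s_0=1$ and $s_1=\ell s_0$.

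(ii) Apply Jensen's inequality to the probability measure $\nu/s_0$ and the strictly convex, decreasing function $x\mapsto x^{1-\lambda}$:
\begin{equation}
\left(\frac{s_1}{s_0}\right)^{1-\lambda}\leq\frac1{s_0}\int L^{1-\lambda}\,\d\nu\leq\frac1{s_0}=\ell^{1-\lambda}.
\end{equation}
Hence $s_1\geq\ell s_0=\ell^\lambda$.

If equality holds, strict convexity forces $L=\ell$ $\nu$-almost everywhere. Then $\mu=1$ a.e.\ before the first time $L$ reaches $\ell$. Up to that time $L_t=e^{\rho W_t-\rho^2t/2}$, so that time is $\tau_\ell$. Thus $\mu\geq\mu^\ell$ a.e. The two allocations have the same $s_0$, so they agree a.e.\qed

\subsection{Proof of theorem \ref{thm:main}}

By \eqref{eq:split}, $\inf_hV(p;\mu,h)=U(\mu)$, and the infimum is attained exactly when $h=h^*(\mu)$ a.e. So $v(p)=\sup_\mu U(\mu)$, and \eqref{eq:saddle} holds for any maximizer $\mu^*$ of $U$.

If $\eta\geq1$, both $s_0$ and $s_1$ have non-negative coefficients in $U$, and one coefficient is positive unless $\eta=p=1$. Hence $\mu^*=\mu^1\equiv0$ is optimal, uniquely outside that case, and $v\equiv r$. This proves the theorem when $\eta\geq1$. From now on let $\eta<1$.

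\emph{The optimal rule.} Given $\mu$, choose $\ell\in[0,1]$ with $s_0=\ell^{\lambda-1}$. By lemma \ref{lem:frontier}, $U(\mu)\leq f_p(\ell)=U(\mu^\ell)$, so $v(p)=\max_\ell f_p(\ell)$. On $(0,1)$ the derivative $f_p'(\ell)$ has the sign of
\begin{equation}\label{eq:foc}
(1-p)(\lambda-1)\eta-p\lambda(1-\eta)\,\ell .
\end{equation}
Since $\bar p/(1-\bar p)=(\lambda-1)\eta/(\lambda(1-\eta))$, the unique maximizer is
\[
\ell^*=1\quad\text{if }p\leq\bar p,\qquad\qquad \ell^*=\frac{\bar p}{1-\bar p}\cdot\frac{1-p}{p}\quad\text{if }p>\bar p .
\]
Take $\mu^*=\mu^{\ell^*}$. If $p\leq\bar p$, then $\mu^*\equiv0$ and the belief stays at $p$. If $p>\bar p$, then \eqref{eq:bayes} shows that $p_t>\bar p$ exactly when $L_t>\ell^*$, that is, when $t<\tau_{\ell^*}$. In both cases $\mu^*_t=1_{\{p_t>\bar p\}}$.

Any optimal $\mu$ must have $\ell=\ell^*$. If $p>0$, it must also have $s_1=\ell^\lambda$, so $\mu=\mu^*$ a.e.\ by lemma \ref{lem:frontier}. If $p=0$, then $s_0=1$, so $\mu=0=\mu^*$ a.e.

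\emph{The formula.} For $p\leq\bar p$ we have $v(p)=f_p(1)=r$. For $p\geq\bar p$, the expression \eqref{eq:foc} vanishes at $\ell^*$, so
\[
v(p)=m(p)-\kappa+\frac{\Delta\eta}{\lambda}(1-p)(\ell^*)^{\lambda-1}=m(p)-\kappa+c\,G(p)
\]
for a constant $c>0$. Setting $p=\bar p$ gives $c=(r+\kappa-m(\bar p))/G(\bar p)$, which is \eqref{eq:v}.

\emph{The shape.} For fixed $\ell$, the map $p\mapsto f_p(\ell)$ is affine with slope
\[
\Delta\left[1-\eta\,\ell^{\lambda-1}-(1-\eta)\,\ell^\lambda\right]\in[0,\Delta].
\]
As the maximum of these maps, $v$ is convex, non-decreasing and Lipschitz. On $(\bar p,1)$ it is smooth, and $v'(p)$ is the slope of the line that touches it at $p$, namely the one with $\ell=\ell^*$. As $p\downarrow\bar p$ we have $\ell^*\to1$, so this slope tends to zero. Hence $v$ is continuously differentiable across $\bar p$.\qed

\subsection{Proof of theorem \ref{thm:hjbi}}

The infimum in \eqref{eq:F} is attained at $h^*(\mu)$, and what remains is affine in $\mu$. So
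\begin{equation}\label{eq:Fmax}
F(p,\xi)=\max\left\{r,\ m(p)-\kappa+a(p)\xi\right\},\qquad a(p):=\frac{\Phi(p)}{2\delta}=\frac{p^2(1-p)^2}{\lambda(\lambda-1)},
\end{equation}
where the two entries correspond to $\mu=0$ and $\mu=1$. Differentiating twice shows that $aG''=G$.

\emph{The value is a solution.} Let $\xi_-(p)\leq\xi_+(p)$ be the left and right second derivatives of $v$ at $p\in(0,1)$. Each is either $0$, with $p\leq\bar p$, or $cG''(p)$, with $p\geq\bar p$. In the first case $p\leq\eta$, so the second entry of \eqref{eq:Fmax} is at most $r=v(p)$. In the second case that entry equals $v(p)\geq r$. Hence
\begin{equation}\label{eq:both}
F(p,\xi_-(p))=F(p,\xi_+(p))=v(p),
\end{equation}
and $\mu=1_{\{p>\bar p\}}$ attains the maximum. Since $v$ is $C^1$, Taylor's formula on each side of $p$ gives
\[
D_+v(p)=\{v'(p)\}\times[\xi_+(p),\infty),\qquad D_-v(p)=\{v'(p)\}\times(-\infty,\xi_-(p)].
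\]
As $F$ is non-decreasing in $\xi$, \eqref{eq:both} shows that $v$ is a viscosity solution.

\emph{It is the only one.} Let $w\in C([0,1])$ be a viscosity solution and let $\ve>0$. The function $\psi(p)=G(p)+G(1-p)$ is positive, satisfies $a\psi''=\psi$, and tends to infinity at both ends of $(0,1)$. So $w-v-\ve\psi$ attains its maximum at some $q\in(0,1)$. There $(v'(q)+\ve\psi'(q),\ \xi_+(q)+\ve\psi''(q))\in D_+w(q)$, and by \eqref{eq:Fmax} and \eqref{eq:both},
\[
w(q)\leq F\left(q,\xi_+(q)+\ve\psi''(q)\right)\leq v(q)+\ve a(q)\psi''(q)=v(q)+\ve\psi(q).
\]
Thus $w\leq v+\ve\psi$ on $(0,1)$. In the same way, at a minimum point $q$ of $w-v+\ve\psi$,
\[
w(q)\geq F\left(q,\xi_-(q)-\ve\psi''(q)\right)\geq v(q)-\ve\psi(q),
\]
so $w\geq v-\ve\psi$ on $(0,1)$. Letting $\ve\to0$ gives $w=v$ on $(0,1)$, and by continuity on $[0,1]$.\qed

\end{document}
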